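\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\cp}[1]{\langle #1\rangle}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Iterated Fertilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fertility of a permutation $\pi$ is the number of its preimages under West's stack-sorting map $s$. It is a weighted count of the lattice points in a nestohedron, and it can be computed in polynomial time. We prove that this tractability does not survive iteration: for every fixed $t\geq 3$, computing $|s^{-t}(\pi)|$ is $\shP$-complete, even when $\pi$ avoids $231$. The bound on $t$ is sharp. We start from a recursive formula for $|s^{-t}(\pi)|$ that holds for all $t$ and $\pi$. From it we extract a calculus of integer compositions, in which we build a queue that counts Eulerian orientations of planar graphs. The same calculus gives an unconditional lower bound: the matrix recording how $|s^{-t}(\pi)|$ depends on a block of $\pi$ has at most linear rank for $t=1$ and exponential rank for every $t\geq 2$.
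\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The study of sorting with a stack began with Knuth \cite{Knuth}, and West \cite{West} turned it into a dynamical system by defining the \dfn{stack-sorting map} $s$. This map fixes the empty permutation. If $\pi=LmR$ has largest entry $m$, then $s(\pi)=s(L)s(R)m$. For instance,
\[s(3517624)=s(351)\,s(624)\,7=315\,246\,7.\]
A permutation is \dfn{$t$-stack-sortable} if $s^t$ sends it to an increasing permutation. The central enumerative problem in this subject (see \cite{BonaSurvey}) is to find the number $W_t(n)$ of $t$-stack-sortable permutations in $S_n$. Knuth showed that the $1$-stack-sortable permutations are those that avoid $231$ and that they are counted by Catalan numbers. Zeilberger \cite{Zeilberger} proved West's conjectured formula for $W_2(n)$, and Defant \cite{DefantCounting} found a polynomial-time recurrence for $W_3(n)$. For $t\geq 4$, no polynomial-time algorithm is known, although Zhang \cite{Zhang} has recently given one for permutations that end in their least entry.

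Much of this progress has come from understanding individual fibers. The \dfn{fertility} of $\pi$ is $|s^{-1}(\pi)|$. West computed it for a few families of permutations, and Bousquet-M\'elou \cite{Bousquet} asked for a general method. Defant's Fertility Formula \cite{DefantPostorder} expresses it as a sum of products of Catalan numbers. In \cite{Fertilitopes}, Defant showed that this sum ranges over the lattice points of a polytope, the \emph{fertilitope} of $\pi$, and that the nonempty fertilitopes are exactly the integral binary nestohedra. He has since proved that each nonempty fiber of $s$ is in bijection with the bases of a laminar matroid \cite{DefantLog}. A recursive counterpart of the Fertility Formula, the Decomposition Lemma, computes fertilities with a single auxiliary integer parameter, and it is the source of the recurrence for $W_3(n)$.

\medskip
It is natural to hope for a similar theory of the \dfn{$t$-fertility} $|s^{-t}(\pi)|$. After all, $W_t(n)$ is the $t$-fertility of the identity permutation, and
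\begin{equation}\label{Eq:W4}
W_4(n)=\sum_{\substack{\pi\in S_n\\ \pi\text{ avoids }231}}|s^{-3}(\pi)|=\sum_{\substack{\pi\in S_n\\ \pi\text{ is $2$-stack-sortable}}}|s^{-2}(\pi)|.
\end{equation}
The purpose of this article is to determine how far such a theory can go.

Our main result (Theorem~\ref{Thm:Main}) states that \emph{for every fixed $t\geq 3$, computing $|s^{-t}(\pi)|$ is $\shP$-complete, even for $231$-avoiding $\pi$}. Thus, unless every function in $\shP$ is computable in polynomial time, there is no efficiently computable Fertility Formula for $s^3$ or any higher iterate, whether in terms of hooks, polytopes, matroids, or anything else. In particular, the summands in the first sum in \eqref{Eq:W4} are intractable. An elementary dynamic program handles $t\leq 2$ (Remark~\ref{Rem:Small}), so the threshold is exact.

Our second result (Theorem~\ref{Thm:Rank}) needs no complexity assumption, and it bears on the second sum in \eqref{Eq:W4}. For $t=1$, the effect of a block of small entries on the fertility of the permutation containing it is described by linearly many numbers. We show that for every $t\geq 2$, any such linear description needs exponentially many. In this sense, $s^2$ already has no Decomposition Lemma. Neither result determines the complexity of $W_t(n)$ itself, which remains open.

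\medskip
The proofs rest on a recursion for $t$-fertilities in which the auxiliary parameter is a word (Theorem~\ref{Thm:Recursion}). For suitably chosen permutations, only concatenations of increasing runs contribute, and the recursion becomes a calculus of compositions. By working modulo a prime, we introduce signs into this calculus and cancel all of its unwanted moves.

Several ingredients have precedents. We use the known fact that $s$ commutes with deleting the smallest entry \cite{DefantMonotonicity}. Compositions also index Zhang's stack-sorting tableaux \cite{Zhang}, and the dismantlings in Section~\ref{Sec:Calculus} are the linear extensions of his posets. Reducing modulo many small primes is a standard device in counting complexity \cite{BW, Valiant}.

\subsection{Outline}
Section~\ref{Sec:Prelim} recalls the facts we need about stacks and Eulerian orientations. Section~\ref{Sec:Words} proves the recursion for $t$-fertilities, and Section~\ref{Sec:Calculus} develops the calculus of compositions. We prove the main theorem in Section~\ref{Sec:Main} and the rank bound in Section~\ref{Sec:Rank}. Section~\ref{Sec:Questions} collects open questions.

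\subsection{Terminology and Notation}
A \dfn{permutation} is an ordering of a finite set of integers, and $S_n$ is the set of permutations of $[n]=\{1,\ldots,n\}$. A \dfn{word} is a finite sequence of positive integers, called \dfn{letters}. We write $|h|$ for the length of $h$, and $\varepsilon$ for both the empty word and the empty permutation. A \dfn{record} of a word is a letter that is strictly larger than all earlier letters. The maximum of an empty word or set is $0$. The constants in $O(\cdot)$ may depend on $t$.

Given permutations $\pi$ and $\pi'$, let $\pi*\pi'$ be the permutation $LmR\in S_{|\pi|+|\pi'|+1}$ in which $m$ is the largest entry, $L$ and $R$ have the same relative orders as $\pi$ and $\pi'$, and every entry of $L$ is smaller than every entry of $R$. If $\pi$ and $\pi'$ avoid $231$, then so does $\pi*\pi'$.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Stacks and Gaps}
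We will use West's original description of $s$. Read the input from left to right, pushing each entry onto a stack. Before an entry is pushed, pop all smaller entries from the stack to the output. When the input is exhausted, pop the remaining entries.

A permutation $\sigma$ of size $n$ has \dfn{gaps} $0,1,\ldots,n$, where gap $b$ has $b$ entries to its left. Let $\varphi_\sigma(b)$ be the number of entries in the output at the moment when the $b^\text{th}$ entry of $\sigma$ is pushed, and let $\varphi_\sigma(0)=0$. We view $\varphi_\sigma$ as a weakly increasing map from the gaps of $\sigma$ to the gaps of $s(\sigma)$. Composing these maps gives a weakly increasing map $\varphi_\sigma^j$ from the gaps of $\sigma$ to the gaps of $s^j(\sigma)$.

\subsection{Eulerian Orientations}
Throughout, hardness refers to polynomial-time Turing reductions. An orientation of a multigraph is \dfn{Eulerian} if the indegree of each vertex equals its outdegree (a loop has two orientations). Subdividing an edge does not change the number of Eulerian orientations.

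\begin{theorem}[{\cite[Theorem~3.7]{GW}}]\label{Thm:GW}
Counting the Eulerian orientations of a planar $4$-regular multigraph is $\shP$-hard.
\end{theorem}

We will need to process the edges in first-in, first-out order. The next lemma is a standard observation from the theory of queue layouts \cite{HR}.

\begin{lemma}\label{Lem:Layout}
Given a planar multigraph, one can compute in polynomial time a subdivision with vertex set $[N]$ and edge set $[M]$ in which the endpoints $i_e<j_e$ of the edges satisfy $i_1\leq\cdots\leq i_M$ and $j_1\leq\cdots\leq j_M$.
\end{lemma}

\begin{proof}
Subdivide to make the graph simple, compute a straight-line planar drawing \cite{FPP}, and shear it so that no edge is horizontal. Draw the horizontal line through each vertex, and subdivide the edges wherever they cross these lines. Number the vertices line by line from the bottom, going from left to right in each line. Number the edges strip by strip in the same way. The inequalities hold because the edges in a strip do not cross.
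\end{proof}

\section{A Fertility Recursion for All Iterates}\label{Sec:Words}

For a word $v$, let $\rho(v)$ be the word obtained by adding $1$ to each record of $v$. An \dfn{insertion} into a word $h$ chooses a factorization $h=uv$ and produces the word
\[u\,1\,\rho(v).\]
Its \dfn{position} is $|u|$, and its \dfn{type} is $1+\max v$. For example, the insertion into $11212$ at position $1$ has type $3$ and produces $112312$.

For a permutation $\sigma$ of size $n$, let $h(\sigma)=h_1\cdots h_n$, where $h_b$ is the least $j$ such that $\varphi_\sigma^j(b-1)=\varphi_\sigma^j(b)$. The following lemma shows, by induction on $n$, that such a $j$ exists.

\begin{lemma}\label{Lem:Insert}
Let $\sigma'$ be obtained from $\sigma$ by placing a new smallest entry $y$ in gap $a$. Then $s^j(\sigma')$ is obtained from $s^j(\sigma)$ by placing $y$ in gap $\varphi_\sigma^j(a)$, and $h(\sigma')$ is obtained from $h(\sigma)$ by the insertion at position $a$.
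\end{lemma}

\begin{proof}
The entry $y$ is pushed without causing any pops, and it is the next entry to be popped. All other entries move as they do for $\sigma$. This proves the first claim for $j=1$, and hence for all $j$.

Say that a gap $b'$ of a permutation containing $y$ \emph{lies over} the gap $b$ that it becomes when $y$ is deleted. If a gap $b'$ of $\sigma'$ lies over $b$, then $\varphi_{\sigma'}(b')$ lies over $\varphi_\sigma(b)$, and it is to the right of $y$ if and only if $b>a$. Apply this observation to each pass. For $j\geq 1$, the gap $\varphi_{\sigma'}^j(b')$ lies over $\varphi^j_\sigma(b)$, and it is to the right of $y$ if and only if $\varphi_\sigma^{j-1}(b)>\varphi_\sigma^{j-1}(a)$. In terms of $h=h(\sigma)$,
\begin{equation}\label{Eq:Side}
\varphi_{\sigma'}^j(b')\text{ is to the right of }y\quad\Longleftrightarrow\quad j\leq\max\{h_c:a<c\leq b\}.
\end{equation}

Two gaps coincide exactly when they lie over the same gap and on the same side of $y$. Hence, the two gaps next to $y$ merge after one pass. For the two gaps next to the $b^\text{th}$ entry of $\sigma$, the images lie over the same gap once $j\geq h_b$. By \eqref{Eq:Side}, they are then on different sides of $y$ precisely when $j=h_b$, $b>a$, and $h_b$ is a record of $h_{a+1}\cdots h_n$. So these records increase by $1$, and the other letters do not change.
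\end{proof}

Now fix $t\geq 1$, and consider words with letters in $[t]$. We call an insertion of type $t+1$ a \dfn{cut}. A cut of $h$ produces a word with a unique letter $t+1$, which we write as $h^-\,(t+1)\,h^+$. Note that
\begin{equation}\label{Eq:Length}
|h^-|+|h^+|=|h|.
\end{equation}
Any other insertion produces a word $h'$ with letters in $[t]$. For each permutation $\pi$, we define a function $f_\pi$ on words with letters in $[t]$. Let $f_\varepsilon(h)=1$. If $m$ is the largest entry of $LmR$, let
\begin{equation}\label{Eq:Recursion}
f_{LmR}(h)=\sum_{\text{cuts}}f_L(h^-)f_R(h^+)+\mathbf 1_{R=\varepsilon}\sum_{\text{other insertions}}f_L(h').
\end{equation}
Observe that $f_\pi$ depends only on the shape of the binary tree formed by the recursive factorizations $LmR$.

\begin{theorem}\label{Thm:Recursion}
For every permutation $\pi$, we have $|s^{-t}(\pi)|=f_\pi(\varepsilon)$.
\end{theorem}

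\begin{proof}
Let $\sigma$ be a permutation with $h(\sigma)=h_1\cdots h_n$. Call a gap $g$ of $s^t(\sigma)$ \emph{dead} if it is not in the image of $\varphi^t_\sigma$. Otherwise, its preimage is an interval $\{b,\ldots,c\}$, and we call $h_{b+1}\cdots h_c$ the \emph{word of $g$}. These words are the (possibly empty) pieces into which the letters exceeding $t$ divide $h(\sigma)$.

Place a new smallest entry $y$ in a gap of $\sigma$ that maps to $g$. By Lemma~\ref{Lem:Insert}, this places $y$ in $g$ and performs an insertion into the word $h$ of $g$, and each insertion into $h$ arises once in this way. Every other gap stays dead or keeps its word, because a letter in $[t]$ that follows a larger letter is not a record. By \eqref{Eq:Side}, if the insertion is a cut, then the gaps to the left and right of $y$ have the words $h^-$ and $h^+$. Otherwise, the left gap has the word $h'$, and the right gap is dead.

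Now assign a permutation $\tau_g$ to each gap $g$, using disjoint sets of entries smaller than those of $\sigma$. We count the ways to add all these entries to $\sigma$ so that $s^t$ sends the result to $s^t(\sigma)$ with each $\tau_g$ placed in $g$. By Lemma~\ref{Lem:Insert}, we may add them in decreasing order, requiring each one to land in the correct gap. The previous paragraph and induction on the number of new entries show that the count is
\begin{equation}\label{Eq:Product}
\prod_g f_{\tau_g}(\text{word of }g),
\end{equation}
where a dead gap contributes the factor $\mathbf 1_{\tau_g=\varepsilon}$. The theorem is the case $\sigma=\varepsilon$.
\end{proof}

\begin{example}
Let $t=2$ and $\pi=1234$. Three successive insertions into $\varepsilon$ produce the words $111$, $112$, $121$, $121$, $113$, $123$. The last two come from cuts, which leave $11$ and $12$. Since $f_1(h)=|h|+1$, we find that $W_2(4)=4\cdot 4+2\cdot 3=22$.
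\end{example}

\begin{remark}\label{Rem:Small}
To see that the hypothesis $t\geq 3$ in our main theorem is needed, take $t=1$ in \eqref{Eq:Recursion}. The only words are the words $1^k$, and we get
\[f_{LmR}(1^k)=\sum_{i=1}^kf_L(1^i)f_R(1^{k-i})+\mathbf 1_{R=\varepsilon}\,f_L(1^{k+1}),\]
a form of the Decomposition Lemma of \cite{DefantCounting}. Put $g_\tau(k)=\sum_{\sigma\in s^{-1}(\tau)}f_\sigma(1^k)$, so that $|s^{-2}(\pi)|=g_\pi(0)$. We have $g_\varepsilon=1$, and $g_\tau=0$ if $\tau$ is nonempty and does not end in its largest entry. If $m$ exceeds every entry of $\tau$, then the definition of $s$ gives
\[g_{\tau m}(k)=g_\tau(k+1)+\sum_{\tau=\tau'\tau''}\sum_{i=1}^kg_{\tau'}(i)\,g_{\tau''}(k-i).\]
Both recursions involve only factors of $\pi$ and integers $k\leq|\pi|$, so they run in polynomial time.
\end{remark}

\section{A Calculus of Compositions}\label{Sec:Calculus}

In this section, $t\geq 2$. We will build permutations $\pi$ for which $f_\pi$ vanishes on short words. By \eqref{Eq:Length}, a word that is just long enough then leaves no choice about where it is cut.

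\subsection{Admissible Words and Compositions}
Call a word \dfn{admissible} if each letter $j$ is immediately preceded by $j-1$ letters that are all smaller than $j$. In particular, the $i^\text{th}$ letter of an admissible word is at most $i$.

\begin{lemma}\label{Lem:Admissible}
If $h$ is admissible, then so are the words $h'$, $h^-$, and $h^+$ in \eqref{Eq:Recursion}.
\end{lemma}

\begin{proof}
Consider the insertion $uv\mapsto u1\rho(v)$, and look at the maximal string of smaller letters immediately preceding a given letter. For a letter of $u$ or a nonrecord of $v$, this string does not change. For a record of $v$, the string reaches back at least to the start of $v$. Its letters remain smaller than the record, and it gains the new $1$. Hence, $u1\rho(v)$ is admissible. Splitting a word at a letter larger than all the others preserves admissibility.
\end{proof}

We write compositions as $\alpha=\cp{\alpha_1,\ldots,\alpha_r}$ and multiply them by concatenation. The empty composition is $\cp{\,}$, and we let $\cp 0=\cp{\,}$. Put
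\[\iota_j=12\cdots j\qquad\text{and}\qquad\iota_\alpha=\iota_{\alpha_1}\cdots\iota_{\alpha_r}.\]
For $\ell\geq 1$, define a linear operator $\partial_\ell$ as follows. If $\alpha$ has a part equal to $\ell$ that is larger than all later parts, then $\partial_\ell\alpha$ is obtained by lowering that part by $1$, deleting it if $\ell=1$. Otherwise, $\partial_\ell\alpha=0$. Only the last part can ever be deleted. Let
\[\partial_{\leq k}=\partial_1+\cdots+\partial_k,\qquad \partial=\partial_{\leq t},\qquad\Delta_k=\partial_{\leq 1}\partial_{\leq 2}\cdots\partial_{\leq k},\]
where $\partial_{\leq k}$ is the first factor of $\Delta_k$ to be applied. For example, if $t\geq 3$, then
\[\partial\cp{2,3,1,2,1}=\cp{2,3,1,2}+\cp{2,3,1,1,1}+\cp{2,2,1,2,1}.\]
A \dfn{dismantling} of a composition $\beta$ of $d$ is a sequence of compositions $\beta=\beta^0,\beta^1,\ldots,\beta^d=\cp{\,}$ in which each term is obtained from the previous one by some $\partial_\ell$.

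\begin{lemma}\label{Lem:Undo}
Let $\alpha$ be any composition. If $\partial_\ell\alpha\neq 0$, then exactly one insertion of type $\ell$ produces $\iota_\alpha$, and it is an insertion into $\iota_{\partial_\ell\alpha}$. If $\partial_\ell\alpha=0$, then there is no such insertion.
\end{lemma}

\begin{proof}
If $u1\rho(v)=\iota_\alpha$, then $1\rho(v)=\iota_{\alpha_i}\cdots\iota_{\alpha_r}$ for some $i$. No letter of $1\rho(v)$ equals the maximum of the letters before it, so $\alpha_i$ must be larger than all later parts. In that case, $v=\iota_{\alpha_i-1}\iota_{\alpha_{i+1}}\cdots\iota_{\alpha_r}$ is a solution, and the type is $\alpha_i$. This solution is unique because $\rho$ preserves the positions of records and is therefore injective.
\end{proof}

\subsection{Realizing Compositions}
Let $\A_d$ be the group of integer linear combinations of compositions of $d$ with parts in $[t]$. We call $d$ the \dfn{degree}. We regard $\phi\in\A_d$ as a function on words: $\phi(\iota_\alpha)$ is the coefficient of $\alpha$, and $\phi$ vanishes on all other words.

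\begin{definition}
A nonempty permutation $\pi$ \dfn{realizes} $\phi\in\A_d$ if $f_\pi(h)=\phi(h)$ for every admissible word $h$ with letters in $[t]$ and length at most $d$. In particular, $f_\pi$ must vanish on the admissible words of length less than $d$.
\end{definition}

Let $\Gamma(\pi)=(\cdots((\pi*1)*1)\cdots)*1$, with $t$ copies of the permutation $1$.

\begin{proposition}\label{Prop:Rules}
The permutation $\Gamma(\varepsilon)$ realizes $t!\cp t$. Furthermore, the following hold.
\begin{enumerate}[\upshape(R1)]
\item If $\pi$ realizes $\phi\in\A_d$ and $d\geq 1$, then $\pi*\varepsilon$ realizes $\partial\phi$.
\item If $\pi$ realizes $\phi\cp t$ and $\pi'$ realizes $\psi$, then $\pi*\pi'$ realizes $\phi\cp t\psi$.
\item If $\pi$ realizes $\phi\in\A_d$ and $d\geq t$, then $\Gamma(\pi)$ realizes $(\Delta_t\phi)\cp t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Admissible}, only admissible words occur when we apply \eqref{Eq:Recursion} to an admissible word $h$.

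For (R1), let $|h|\leq d-1$. Cuts contribute nothing because $|h^-|<d$. The other insertions contribute $(\partial\phi)(h)$ by Lemma~\ref{Lem:Undo}.

For (R2), let $d$ and $d'$ be the two degrees, and let $|h|\leq d+d'$. By \eqref{Eq:Length}, a cut contributes only if $|h^-|=d$ and $|h^+|=d'$. It must then have $h^-=\iota_\alpha\iota_t$ and $h^+=\iota_\beta$, where $\alpha$ occurs in $\phi$ and $\beta$ occurs in $\psi$. Such a cut produces $\iota_\alpha\iota_{t+1}\iota_\beta$. By Lemma~\ref{Lem:Undo}, there is exactly one of them, and it is a cut of $\iota_\alpha\iota_t\iota_\beta$.

For (R3), define a \emph{trim} to be a cut with $h^+=\varepsilon$, after which we replace $h$ by $h^-$. Let $|h|\leq d$. Using \eqref{Eq:Length} and $f_1(\varepsilon)=1$ repeatedly, we see that $f_{\Gamma(\pi)}(h)$ is the sum, over all sequences of $t$ trims starting from $h$, of the value of $\phi$ on the final word.

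Consider such a sequence. A newly inserted letter is raised at most $t-1$ times, so it is never removed. Therefore, the trims remove the last $t$ letters $q_1\cdots q_t$ of $h$ from right to left, and all the insertions take place to the left of $q_1$. The letter $q_i$ reaches $t+1$ after $t+1-i$ trims. Hence $q_i\geq i$, and in the case of equality it is raised by every trim until it is removed. Thus, $q_t=t$. If $q_{i+1}=i+1$, then this letter is raised by the first trim, so $q_i<q_{i+1}$ and $q_i=i$. It follows that $h=g\iota_t$ for some word $g$.

Just before the $k^\text{th}$ trim, the surviving letters of $\iota_t$ must read $k,k+1,\ldots,t$. They are all raised if and only if the insertion, viewed as an insertion into the word to their left, has type at most $k$. So the sequences of $t$ trims of $g\iota_t$ are the sequences of $t$ insertions into $g$ in which the $k^\text{th}$ has type at most $k$. By Lemma~\ref{Lem:Undo}, their total contribution is $(\Delta_t\phi)(g)$. This proves (R3).

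Finally, an admissible word of length at most $t$ can have the letter $t$ only in position $t$, so all of its cuts are trims. The preceding analysis therefore applies to $\Gamma(\varepsilon)$, with $g=\varepsilon$. All $t!$ sequences of $t$ insertions into $\varepsilon$ obey the bounds on types, and each contributes $1$.
\end{proof}

Each use of $\Gamma(\varepsilon)$ in a construction introduces a factor of $t!$. These factors are known, and we suppress them from now on. We say that $\pi$ \dfn{encodes} $\phi$ if it realizes $\phi\cp t$. Thus, $\Gamma(\varepsilon)$ encodes $\cp{\,}$. For $\psi$ of positive degree, let $\psi_{\leq k}$ consist of the terms of $\psi$ with no part larger than $k$, and let
\[\psi^\sharp=\sum_{k=1}^t\cp k\,\Delta_k(\psi_{\leq k}).\]

\begin{proposition}\label{Prop:Encode}
Suppose $\pi$ encodes $\phi$. By applying $*$ to $\pi$, to $\pi'$ (where it appears), and to $O(1)$ further entries, we can build a permutation that
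\begin{enumerate}[\upshape(a)]
\item encodes $\partial\phi$, if $\phi$ has positive degree;
\item encodes $\phi\,\psi^\sharp$, if $\pi'$ realizes an element $\psi$ of positive degree;
\item encodes $\phi\cp j$, for any given $j\in[t]$;
\item encodes $\chi\cp t\phi$, if $\pi'$ encodes $\chi$;
\item has $t$-fertility $c$, if $\phi=c\cp{\,}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Rule (R1) gives $\partial(\phi\cp t)=\phi\cp{t-1}$. By (R3), it suffices to show that $\Delta_t(\phi\cp{t-1})=\partial\phi$. We have $\Delta_k(\chi\cp k)=\chi$ for every $\chi$. For $k\geq 2$, we also have
\[\partial_{\leq k}(\phi\cp{k-1})=\phi\cp{k-2}+(\partial_k\phi)\cp{k-1}.\]
Hence, $\Delta_k(\phi\cp{k-1})=\Delta_{k-1}(\phi\cp{k-2})+\partial_k\phi$, which equals $\partial_{\leq k}\phi$ by induction.

(b) By (R2) and (R3), it suffices to show that $\Delta_t(\alpha\cp t\beta)=\alpha\beta^\sharp$ for compositions $\alpha$ and $\beta\neq\cp{\,}$. Just before $\partial_{\leq k}$ is applied, the middle part is at least $k$. So $\alpha$ is never changed, and the middle part can be lowered only if it was lowered at every earlier step. Thus, the first $t-k$ steps lower it to some $k$, which is possible exactly when no part of $\beta$ exceeds $k$. The remaining steps apply $\Delta_k$ to $\beta$.

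(c) By (R1), we can realize $\partial^{t-j}\cp t=\cp j$. Since $\cp j^\sharp=\cp j$, we can apply (b).

(d) Apply (R2) to $\pi'*\pi$.

(e) Apply (R1) $t$ times, and use Theorem~\ref{Thm:Recursion}.
\end{proof}

\section{Iterated Fertility is $\shP$-Complete}\label{Sec:Main}

We can now state and prove our main theorem.

\begin{theorem}\label{Thm:Main}
For every fixed $t\geq 3$, the problem of computing $|s^{-t}(\pi)|$ from $\pi$ is $\shP$-complete. It remains so when $\pi$ is required to avoid $231$.
\end{theorem}

A permutation is $t$-stack-sortable if and only if its image under $s^{t-1}$ avoids $231$. Together with Remark~\ref{Rem:Small}, the theorem therefore has the following consequence, in which the threshold is exactly where the known algorithms for $W_t(n)$ stop.

\begin{corollary}
Counting the $t$-stack-sortable permutations with a given image under $s^{t-1}$ takes polynomial time for $t\leq 3$ and is $\shP$-complete for every fixed $t\geq 4$.
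\end{corollary}

The obstacle to proving Theorem~\ref{Thm:Main} is that Proposition~\ref{Prop:Encode} supplies only the sum $\partial$, whereas we need to control its summands. We will separate them by cancellation modulo a prime.

Fix $t\geq 3$ and a prime $p$ that is larger than a suitable constant depending on $t$. From now on, we reduce the encoded elements modulo $p$, and we suppress known nonzero scalars in $\F_p$. Call a linear operator $T$ \dfn{available} if we can turn a permutation encoding $\phi$ into one encoding $T\phi$ (whenever the latter has nonnegative degree) by a polynomial-time construction that uses $*$ and adds $O(p)$ entries.

\begin{lemma}\label{Lem:Family}
If $\lambda,\mu,\nu\in\F_p$ satisfy $\lambda-2\mu+\nu\neq 0$, then multiplication on the right by $\lambda\cp 3+\mu\cp{2,1}+\nu\cp{1,1,1}$ is available.
\end{lemma}

\begin{proof}
Let $\psi_{a,b}=\cp 3+a\cp{2,1}+b\cp{1,1,1}$. Define $E\psi=\partial(\psi\cp 1)$ and $F\psi=\partial^t(\psi\cp t)$. If no part in $\psi$ exceeds $3$, then $F\psi=\partial^2(\psi\cp 2)$. A direct computation gives
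\[E\psi_{a,b}=\psi_{a+1,a+b}\qquad\text{and}\qquad F\psi_{a,b}=\psi_{a+2,a+b}.\]
So $E$ preserves the quantity $b-\binom a2$, while $F$ decreases it by $a+1$. It follows that $FE^qFE^r\cp 3=\psi_{a,b}$, where
\[a=q+r+4\qquad\text{and}\qquad b=\binom a2-q-2r-4.\]
Every pair $(a,b)\in\F_p^2$ arises from some $0\leq q,r<p$. By Proposition~\ref{Prop:Encode}, a permutation of size $O(p)$ encodes $E^qFE^r\cp 3$. Applying (R1) to it $t$ times gives a permutation that realizes $\psi_{a,b}$. Proposition~\ref{Prop:Encode}(b) now lets us multiply on the right by
\[\psi_{a,b}^\sharp=(1+2a+b)\cp 3+(a+b)\cp{2,1}+b\cp{1,1,1}.\]
These are exactly the elements with $\lambda-2\mu+\nu=1$, and the others are their scalar multiples.
\end{proof}

For operators $T$ and $T'$, write $T\approx T'$ if $T-T'$ sends each composition $\alpha$ to a linear combination of compositions that have more parts than $\alpha$.

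\begin{proposition}\label{Prop:Separate}
For all $\theta,\theta'\in\F_p$ with $\theta\neq2\theta'$, there is an available operator
\[K(\theta,\theta')\approx\theta\,\partial_2+\theta'\partial_3.\]
For $4\leq\ell\leq t$, there is an available operator $H_\ell\approx\partial_\ell+\sum_{k=2}^{\ell-1}c_{\ell,k}\partial_k$, for some $c_{\ell,k}\in\F_p$. All of these operators lower degrees by $1$.
\end{proposition}

\begin{proof}
For a composition $\beta$ of $d$, let $\omega_k(\beta)$ be the number of pairs consisting of a dismantling $\beta^0,\ldots,\beta^d$ and an index $r$ such that all parts of $\beta^r$ are less than $k$. Extend $\omega_k$ linearly. We claim that for $\psi$ of degree $d$, the operator $T_\psi\phi=\partial^{d+1}(\phi\psi)$ satisfies
\begin{equation}\label{Eq:Omega}
T_\psi\approx\sum_{k=1}^t\omega_k(\psi)\,\partial_k.
\end{equation}
Indeed, each of the $d+1$ steps in a term of $\partial^{d+1}(\alpha\beta)$ acts on what remains of $\alpha$ or on what remains of $\beta$. Steps of the second kind are unaffected by $\alpha$. A step $\partial_k$ reaches $\alpha$ exactly when all remaining parts of $\beta$ are less than $k$. The terms with $d$ steps on $\beta$ thus give the right side of \eqref{Eq:Omega}. In every other term, some part of $\beta$ survives, so no part of $\alpha$ is deleted, and the result has more parts than $\alpha$.

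The compositions $\cp 3$ and $\cp{1,1,1}$ have one dismantling each, and $\cp{2,1}$ has two. They give the following values.
\[\begin{array}{c|cccc}
\beta&\omega_1&\omega_2&\omega_3&\omega_k\ (k\geq 4)\\\hline
\cp 3&1&2&3&4\\
\cp{2,1}&2&5&8&8\\
\cp{1,1,1}&1&4&4&4
\end{array}\]
Let $\lambda=-\theta'$, $\mu=(2\theta'-\theta)/3$, and $\nu=(2\theta-\theta')/3$. For $\psi=\lambda\cp 3+\mu\cp{2,1}+\nu\cp{1,1,1}$, the four columns give $0,\theta,\theta',0$. Since $\lambda-2\mu+\nu=-4\mu\neq0$, Lemma~\ref{Lem:Family} shows that $K(\theta,\theta')=T_\psi$ is available.

Now let $\ell\geq 4$ and $C=\binom{\ell+2}{3}$. The dismantlings of a partition correspond to its standard Young tableaux, so $\cp{\ell,1,1,1}$ has $C$ dismantlings, and $\cp{\ell,3}$ has $C'=C-\ell-2$. Let
\[\psi=\cp\ell\big(C\cp 3-C'\cp{1,1,1}\big).\]
Since $C-C'=\ell+2\neq 0$, the operator $T_\psi$ is available. We have $\omega_1(\psi)=0$, and $\omega_k(\psi)=(\ell+4)\,\omega_1(\psi)=0$ for $k>\ell$. The difference $\omega_{\ell+1}-\omega_\ell$ counts the pairs in which $\beta^r$ still has the part $\ell$. Their number is $C'+\big(\binom{\ell+1}2-1\big)+\ell+1$ for $\beta=\cp{\ell,3}$, and it is $C+\binom{\ell+1}2+\ell+1$ for $\beta=\cp{\ell,1,1,1}$. Therefore,
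\[\omega_\ell(\psi)=\binom{\ell+2}3-(\ell+2)\binom{\ell+2}2.\]
This is a negative integer that depends only on $\ell$, so it is nonzero in $\F_p$. Take $H_\ell=T_\psi/\omega_\ell(\psi)$.
\end{proof}

In the reduction, a composition serves as a queue. Each edge of a graph is a block of three parts, which enters on the left at the first endpoint of the edge and leaves on the right at the second. The orientation of the edge determines whether its block needs an extra $\partial_3$ on entering or an extra $\partial_2$ on leaving. Each vertex offers a fixed number of extra steps.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The problem is in $\shP$ because $s^t$ is computable in polynomial time. We reduce from the problem in Theorem~\ref{Thm:GW}. Let $G$ be the subdivision of the input given by Lemma~\ref{Lem:Layout}. For a vertex $v\in[N]$, put
\[a_v=|\{e:i_e=v\}|,\qquad b_v=|\{e:j_e=v\}|,\qquad k_v=\frac{a_v+b_v}2\in\{1,2\},\qquad n_v=N+1-v.\]
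We identify orientations with vectors $x\in\{0,1\}^M$, where $x_e=1$ means that $e$ points from $i_e$ to $j_e$. The orientation is Eulerian if and only if
\begin{equation}\label{Eq:Euler}
\sum_{i_e=v}x_e+\sum_{j_e=v}(1-x_e)=k_v\qquad\text{for all }v.
\end{equation}

\medskip
\noindent{\bf Step 1: The construction.} Assume that $p\equiv1\pmod 6$ and $p>10MN$. Choose a primitive sixth root of unity $\zeta\in\F_p$, so that $\zeta+\zeta^{-1}=1$. Let $z\in\F_p$ be nonzero. For an edge $e$ and $\xi\in\{0,1\}$, let $c_e(\xi)=n_{i_e}(1+\xi)-n_{j_e}(3-\xi)$, and define
\[\chi_e=K\big(z^{c_e(1)},z^{c_e(0)}\big)\cp{3,2}=z^{c_e(0)}\cp{2,2}+z^{c_e(1)}\cp{3,1}+(\text{terms with at least $3$ parts}).\]
Start with $\cp{\,}$, and carry out the following \emph{stage} for $v=1,\ldots,N$ in turn.
\begin{enumerate}[(i)]
\item For each edge $e$ with $i_e=v$, in increasing order, multiply on the left by $\chi_e\cp t$, and then apply $H_t,H_{t-1},\ldots,H_4$ in this order. (If $t=3$, there are no operators $H_\ell$.)
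\item Apply $K(0,z^{-n_v})$ a total of $a_v$ times, and apply $K(z^{n_v},0)$ a total of $2b_v$ times.
\item If $k_v=1$, apply $K(z^{n_v},z^{-n_v})$. If $k_v=2$, apply $K(\zeta z^{n_v},z^{-n_v})$ and $K(\zeta^{-1}z^{n_v},z^{-n_v})$.
\item Apply $\partial$ a total of $3b_v$ times.
\end{enumerate}
After stage $v$, the degree is $\frac{11}2\sum_{u\leq v}(a_u-b_u)$. Hence, the degree is never negative, and the final result is $Z(z)\cp{\,}$ for some $Z(z)\in\F_p$.

The hypothesis $\theta\neq2\theta'$ always holds in (ii). For each of the other $2M$ uses of $K$, it excludes at most $2N$ values of $z$. So for all but at most $4MN$ nonzero values of $z$, Propositions~\ref{Prop:Encode} and \ref{Prop:Separate} produce a permutation of size $O(pM)$ whose $t$-fertility is congruent to a known nonzero multiple of $Z(z)$. It is built from $\varepsilon$ by the operation $*$, so it avoids $231$.

\medskip
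\noindent{\bf Step 2: Removing the error terms.} Expand all the operators, and follow a sequence of compositions that contributes to $Z(z)$. It starts and ends with no parts. Each of the $M$ left multiplications adds at least $3$ parts. The operators $H_\ell$ and $K$ never decrease the number of parts. Each of the $3M$ operators in (iv) decreases it by at most $1$. So equality holds throughout: only the two displayed terms of $\chi_e$ contribute, the error terms in Proposition~\ref{Prop:Separate} do not contribute, and each $\partial$ in (iv) acts as $\partial_1$.

If $t\geq 4$, then each of the $M$ parts equal to $t$ needs one application of $\partial_t$, and only the $M$ operators $H_t$ can supply these. Hence, every $H_t$ acts as $\partial_t$. By descending induction, every $H_\ell$ acts as $\partial_\ell$.

Thus, (i) places a block on the left for each edge $e$. The block is either $\cp{2,2,3}$, in which case we set $x_e=0$, or $\cp{3,1,3}$, in which case we set $x_e=1$. Its weight is $z^{c_e(x_e)}$. A contribution to $Z(z)$ is specified by the orientation $x$ and a choice of $\partial_2$ or $\partial_3$ for each operator in (iii). We call these data \emph{successful} if no operator along the way gives $0$.

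\medskip
\noindent{\bf Step 3: The power of $z$.} For successful data, let $A_v$ and $B_v$ be the numbers of applications of $\partial_2$ and $\partial_3$ in the first $v$ stages. The block of $e$ has $1+x_e$ parts equal to $3$, so
\begin{equation}\label{Eq:Slack1}
\sum_{i_e\leq v}(1+x_e)-B_v\geq0.
\end{equation}
Blocks enter on the left in the order $1,\ldots,M$, and parts are deleted only on the right. Since $j_1\leq\cdots\leq j_M$, the parts deleted in the first $v$ stages are exactly those in the blocks with $j_e\leq v$. The block of $e$ enters with $3-x_e$ parts that are at least $2$, so
\begin{equation}\label{Eq:Slack2}
A_v-\sum_{j_e\leq v}(3-x_e)\geq0.
\end{equation}
Because $n_u$ is the number of $v$ with $v\geq u$, the exponent of $z$ in the weight of the data is the sum over all $v$ of the left sides of \eqref{Eq:Slack1} and \eqref{Eq:Slack2}. These left sides are at most $2M$ and $3M$. Therefore, $Z(z)$ is given by a polynomial in $z$ of degree at most $5MN$, and its constant term comes from the data for which all of these inequalities are equalities.

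\medskip
\noindent{\bf Step 4: The constant term.} The equalities say that in part (iii) of each stage $v$, exactly $\sum_{i_e=v}x_e$ operators act as $\partial_3$, and exactly $\sum_{j_e=v}(1-x_e)$ act as $\partial_2$. This implies \eqref{Eq:Euler}.

Conversely, let $x$ be Eulerian, and make any choices in (iii) with these multiplicities. We claim that the data are successful. Suppose inductively that stage $v$ begins with the blocks of the edges satisfying $i_e<v\leq j_e$, each lowered to $\cp{2,2,2}$ or $\cp{2,1,2}$. The $b_v$ rightmost blocks are those with $j_e=v$. Part (i) adds new blocks on the left. In (ii) and (iii), the number of operators $\partial_3$ is the number of $3$'s in the new blocks, and the number of operators $\partial_2$ is the number of $2$'s in the $b_v$ rightmost blocks. In whatever order these operators come, they lower exactly those parts. The rightmost $b_v$ blocks then consist of $1$'s, and (iv) deletes them. This completes the induction.

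It remains to add up the weights of the choices for a fixed Eulerian $x$. If $k_v=1$, there is one choice at $v$, of weight $1$. If $k_v=2$, the total weight at $v$ is $1$, $\zeta+\zeta^{-1}$, or $\zeta\zeta^{-1}$, according to whether $\partial_2$ is chosen zero, one, or two times. Each of these equals $1$. Hence, the constant term of $Z$ is the number of Eulerian orientations of $G$, modulo $p$.

\medskip
\noindent{\bf Step 5: The algorithm.} Since $p>10MN$, there are more than $5MN$ usable values of $z$. An oracle for $t$-fertilities evaluates $Z$ at these values, and interpolation gives its constant term. Do this for the first $M$ primes $p\equiv1\pmod 6$ that exceed both $10MN$ and our constant depending on $t$. By the prime number theorem for arithmetic progressions, these primes are bounded by a polynomial in $MN$. The graph $G$ has at most $2^M$ Eulerian orientations, so the Chinese Remainder Theorem determines their number.
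\end{proof}

\section{Decomposition Lemmas}\label{Sec:Rank}

Let $\kappa$ be a permutation with a marked gap, and let $\tau$ be another permutation. Form $\kappa[\tau]$ by placing in the marked gap a copy of $\tau$ whose entries are smaller than those of $\kappa$. Let $\mathcal M_{t,n}$ be the matrix with entries $|s^{-t}(\kappa[\tau])|$, whose rows and columns are indexed by the standardized $\kappa$ and $\tau$ of size at most $n$. Its rank is the least number of terms in an identity of the form
\[|s^{-t}(\kappa[\tau])|=\sum_i u_i(\kappa)\,v_i(\tau).\]
The Decomposition Lemma gives such an identity for $t=1$, with $i$ ranging over the values of one integer parameter. An analogue with any fixed number of parameters, each of polynomial size, would make the rank polynomial in $n$.

\begin{theorem}\label{Thm:Rank}
The rank of $\mathcal M_{1,n}$ is at most $n+2$. For every $t\geq2$, there is a constant $c>1$ such that the rank of $\mathcal M_{t,n}$ is at least $c^n$ for all sufficiently large $n$.
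\end{theorem}

\begin{proof}
For $t=1$, sum \eqref{Eq:Product} over $\sigma\in s^{-1}(\kappa)$. This writes each row as a linear combination of the functions $\mathbf 1_{\tau=\varepsilon}$ and $f_\tau(1^k)$ for $0\leq k\leq n$.

Now let $t\geq2$. We work over $\mathbb Z$. Let $X$ be the set of compositions with $m$ parts equal to $1$, $m$ parts equal to $2$, and no other parts. By Proposition~\ref{Prop:Encode}, each $\beta\in X$ is encoded by a permutation $\tau_\beta$ of size $O(m)$. Define
\[P_1\phi=\phi+(\partial\phi)\cp 1-\partial(\phi\cp 1)=(\partial_1\phi)\cp 1\qquad\text{and}\qquad P_2\phi=\phi-P_1\phi.\]
Among nonempty compositions with parts in $\{1,2\}$, the operator $P_j$ fixes those that end in $j$ and kills the others.

Dismantle $\alpha\in X$ by always lowering the last part, and let $j_1,\ldots,j_{3m}$ be the last parts seen before the successive steps. Let $L_\alpha=\partial P_{j_{3m}}\cdots\partial P_{j_1}$. For $\beta\in X$, the coefficient of $\cp{\,}$ in $L_\alpha\beta$ counts the dismantlings of $\beta$ with the same sequence of last parts. In such a dismantling, each of the $m$ steps with $j_r=2$ must lower the last part. This uses up all the $2$'s of $\beta$, so every other step is $\partial_1$. Thus, every step lowers the last part, which forces $\beta=\alpha$. It follows that $L_\alpha\beta=\mathbf 1_{\alpha=\beta}\cp{\,}$.

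The operator $L_\alpha$ is a linear combination of sequences of $O(m)$ operations, each of which is $\partial$ or multiplication on the right by $\cp 1$. For one such sequence, Proposition~\ref{Prop:Encode} turns $\tau_\beta$ into a permutation whose $t$-fertility is the resulting coefficient of $\cp{\,}$. It does so by applying $*$ with permutations that do not depend on $\beta$. Making the entries of $\tau_\beta$ the smallest ones does not change the underlying binary tree. So this $t$-fertility is $|s^{-t}(\kappa[\tau_\beta])|$ for some $\kappa$ of size $O(m)$ that does not depend on $\beta$. The suppressed powers of $t!$ only rescale rows and columns. Hence, the $\binom{2m}m$ columns indexed by the $\tau_\beta$ are linearly independent once $n$ exceeds a constant multiple of $m$.
\end{proof}

\section{Further Questions}\label{Sec:Questions}

\subsection{The Identity Permutation}
Our reduction stores a graph in $\pi$, so it says nothing about any single sequence of permutations. Indeed, $W_3(n)$ is computable in polynomial time \cite{DefantCounting}, even though $3$-fertilities are hard in general. Theorem~\ref{Thm:Main} indicates that a positive answer to the following well-known question would have to use special features of the identity.

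\begin{question}
Can $W_4(n)$ be computed in time polynomial in $n$?
\end{question}

\subsection{Approximation}
The proof of Theorem~\ref{Thm:Main} depends on exact cancellation modulo primes, so it gives no obstruction to approximate counting.

\begin{question}
For fixed $t\geq3$, is there a fully polynomial randomized approximation scheme for $|s^{-t}(\pi)|$? Can one sample almost uniformly from a nonempty fiber of $s^t$ in polynomial time?
\end{question}

\begin{thebibliography}{99}

\bibitem{BonaSurvey} M. B\'ona, A survey of stack-sorting disciplines. \emph{Electron. J. Combin.}, {\bf 9}(2) (2003), \#A1.

\bibitem{Bousquet} M. Bousquet-M\'elou, Sorted and/or sortable permutations. \emph{Discrete Math.}, {\bf 225} (2000), 25--50.

\bibitem{BW} G. Brightwell and P. Winkler, Counting linear extensions. \emph{Order}, {\bf 8} (1991), 225--242.

\bibitem{DefantCounting} C. Defant, Counting $3$-stack-sortable permutations. \emph{J. Combin. Theory Ser. A}, {\bf 172} (2020), 105209.

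\bibitem{Fertilitopes} C. Defant, Fertilitopes. arXiv:2102.11836.

\bibitem{DefantMonotonicity} C. Defant, Fertility monotonicity and average complexity of the stack-sorting map. \emph{European J. Combin.}, {\bf 93} (2021), 103276.

\bibitem{DefantLog} C. Defant, Log-concavity in Narayana transforms and stack-sorting fibers. arXiv:2611.13479.

\bibitem{DefantPostorder} C. Defant, Postorder preimages. \emph{Discrete Math. Theor. Comput. Sci.}, {\bf 19} (2017).

\bibitem{FPP} H. de Fraysseix, J. Pach, and R. Pollack, How to draw a planar graph on a grid. \emph{Combinatorica}, {\bf 10} (1990), 41--51.

\bibitem{GW} H. Guo and T. Williams, The complexity of planar Boolean \#CSP with complex weights. \emph{J. Comput. System Sci.}, {\bf 107} (2020), 1--27. Numbering as in arXiv:1212.2284.

\bibitem{HR} L. S. Heath and A. L. Rosenberg, Laying out graphs using queues. \emph{SIAM J. Comput.}, {\bf 21} (1992), 927--958.

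\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}. Addison-Wesley, 1968.

\bibitem{Valiant} L. G. Valiant, The complexity of computing the permanent. \emph{Theoret. Comput. Sci.}, {\bf 8} (1979), 189--201.

\bibitem{West} J. West, \emph{Permutations with forbidden subsequences; and, stack-sortable permutations}. Ph.D. thesis, MIT, 1990.

\bibitem{Zeilberger} D. Zeilberger, A proof of Julian West's conjecture that the number of two-stack-sortable permutations of length $n$ is $2(3n)!/((n+1)!(2n+1)!)$. \emph{Discrete Math.}, {\bf 102} (1992), 85--93.

\bibitem{Zhang} J. Zhang, Polynomial time enumeration of $t$-stack-sortable permutations ending in their least entry. arXiv:2604.10779.

\end{thebibliography}

\end{document}
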